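\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem}
\usepackage{algorithm, algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{A short proof of the minimax rate for Cox regression\\ under federated differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hung and Yu determined, up to poly-logarithmic factors, the minimax rate for estimating Cox regression coefficients when the data are spread over servers with different sample sizes and privacy budgets. We give a short, self-contained proof of their theorem. For the upper bound we compare subjects in disjoint pairs. This yields independent bounded gradients whose mean is known exactly, so that no martingale or concentration argument is needed. For the lower bound we place the covariates on the coordinate axes, which reduces the problem to a scalar inequality.

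The argument also proves more. The only logarithmic factor left between the bounds is the $\log(1/\delta)$ of the Gaussian mechanism, any one of two original sample size conditions suffices by itself, and the lower bound allows servers to reuse their data across rounds.
\end{abstract}

\section{Introduction}

Time-to-event records are often held by several institutions, none of which may disclose them. Federated differential privacy (FDP) describes what such institutions can safely share: every message leaving a server must be differentially private for the individuals on that server. It is natural to ask how much accuracy this constraint costs in the proportional hazards model of \citet{cox1972}.

\citet{hung2025} answered this question. Suppose that there are $d$ covariates and that server $s \in \{1, \ldots, S\}$ holds $n_s$ records with privacy budget $(\epsilon_s, \delta_s)$. Their main result (Theorem 3 there) states that the minimax squared error for the regression coefficients is $\min(1, d^2/N)$ up to poly-logarithmic factors, where
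\begin{equation}\label{eq-N}
    N := \sum_{s=1}^S w_s, \qquad w_s := \min(n_s, \, n_s^2\epsilon_s^2/d).
\end{equation}

Most of the work in their proof comes from the risk sets in the partial likelihood, which tie together all the records in a batch. Their upper bound needs a sensitivity calculation, martingale inequalities, uniform convergence of risk-set averages, and bias and concentration bounds for random Hessians. Their lower bound combines the multivariate van Trees inequality with a score attack in every round. The theorem, however, prescribes neither the estimator nor the hard submodel. In this paper we choose both so that these tools become unnecessary.

\subsection{List of contributions}

\begin{itemize}
    \item We show that a simple function of two subjects has mean exactly $H(\beta)(\beta_0 - \beta)$, where $\beta_0$ is the true coefficient vector and $H(\beta)$ is a deterministic, well-conditioned matrix (Lemma~\ref{lem-pair}). The upper bound then follows from a single recursion for the mean squared error (Proposition~\ref{prop-upper}).

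    \item We prove the lower bound one coordinate at a time, in a submodel where each record is informative about only one coefficient (Proposition~\ref{prop-lower}). The proof uses conditional expectations and the Cauchy--Schwarz inequality, and does not track the rounds of communication.

    \item These results give the theorem of \citet{hung2025} under weaker conditions and with four fewer logarithmic factors (Theorem~\ref{thm-main}). They also give a lower bound for fully interactive mechanisms, formalised in Definition~\ref{def-transcript}. Such a bound is asked for in Section 6.2 of that paper.
\end{itemize}

\subsection{Related works}

Three lines of work are relevant: private survival analysis, Cox regression on small groups of subjects, and lower bounds under privacy constraints.

The model, the rate, and the use of noisy projected gradient steps with server weights proportional to effective sample sizes are taken from \citet{hung2025}. We use none of their lemmas, and we do not revisit their separate results on cumulative hazards. Private tests for survival data are studied by \citet{hung2026}. Noisy gradient methods are analysed by \citet{bassily2014} and, for federated $M$-estimation with independent losses, by \citet{auddy2026}.

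Replacing a risk set by a few controls is the principle of nested case-control sampling \citep[e.g.][]{goldstein1992}. The closest precursor of our estimator is \citet{tarkhan2020}, who run non-private stochastic gradient descent on the partial likelihood of small strata, pairs included; see also \citet{zeng2024}. We replace their pairwise logistic loss by the exponential loss, which is known to have the same population minimiser in logistic models \citep{friedman2000}. Growing batch sizes are also a known device \citep{friedlander2012, feldman2020}. Our contribution here is to observe that pairing removes the dependence that complicates the private analysis, and to give the dimension-explicit identity in Lemma~\ref{lem-pair}.

The hypercube method of \citet{assouad1983} has been applied under privacy constraints, including to sparse observations, by \citet{duchi2018} and \citet{acharya2021}. Our inequality \eqref{eq-selfbound} is a scalar form of the score attack \citep{cai2023, cai2024}. The additivity of Fisher information over the parties of an interactive protocol is used by \citet{barnes2019} and \citet{barnes2020}. We also recall, but have not checked, a 2026 preprint of Y.~Li that uses it for zero-concentrated privacy with sample reuse. We claim no novelty for these ingredients, only for the submodel and the way in which they are combined.

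\section{Privacy framework}

We recall the two privacy notions needed to state the theorem, and then add a weaker one that suffices for the lower bound. Throughout, $\epsilon_s > 0$ and $0 < \delta_s < e^{-1}$.

\begin{definition}[Central differential privacy, CDP; \citealp{dwork2006, dwork2014}]
A randomised map $D \mapsto R$ is $(\epsilon, \delta)$-CDP if $\Prob(R \in A \mid D) \leq e^{\epsilon}\,\Prob(R \in A \mid D') + \delta$ whenever $A$ is measurable and the datasets $D$ and $D'$ differ in one record.
\end{definition}

\begin{definition}[Federated differential privacy, FDP; \citealp{hung2025}]\label{def-fdp}
The dataset $D_s$ of server $s$ is split in advance into disjoint batches $D_s^{(1)}, \ldots, D_s^{(K)}$. In round $k$, server $s$ publishes a message $R_s^{(k)}$, computed from $D_s^{(k)}$, the messages of earlier rounds and fresh randomness. The mechanism is $(\{\epsilon_s, \delta_s\}_{s=1}^S, K)$-FDP if each map $D_s^{(k)} \mapsto R_s^{(k)}$ is $(\epsilon_s, \delta_s)$-CDP for every value of the earlier messages.
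\end{definition}

\begin{definition}[Transcript privacy]\label{def-transcript}
The servers publish finitely many messages in a fixed order. Each message is computed from the sender's whole dataset, the preceding messages and fresh randomness. Let $R$ be the list of all messages. The mechanism is transcript-private if, for every $s$ and every value of the other datasets, the map $D_s \mapsto R$ is $(\epsilon_s, \delta_s)$-CDP.
\end{definition}

Definition~\ref{def-transcript} allows a record to be used in any number of rounds. It includes all FDP mechanisms, by Lemma~\ref{lem-transcript}. An estimator is a function of $R$; any randomness that it uses can be appended to $R$ as a last message.

\medskip
\noindent\textbf{Notation.} We write $[a] := \{1, \ldots, a\}$, $x \wedge y := \min(x, y)$ and $v^{\otimes 2} := vv^\top$. The Euclidean norm is $\|\cdot\|_2$, the projection onto the centred ball of radius $c$ is $\Pi_c$, and $\preceq$ is the positive semi-definite order. Constants implied by $\lesssim$ and $\gtrsim$ depend only on the constants in Assumption~\ref{assp} and on those implied in the hypotheses.

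\section{Cox regression coefficients}

\subsection{The Cox regression model}

A subject has an event time $\widetilde{T}$, a censoring time $C$ and a covariate path $Z = \{Z(t) : t \in [0,1]\}$ in $\mathbb{R}^d$. Given $Z$, the hazard of $\widetilde{T}$ is
\[
    \lambda(t \mid Z) = \lambda_0(t)\exp\{\beta_0^\top Z(t)\}, \qquad t \in [0,1].
\]
The subject's record consists of $T := \widetilde{T} \wedge C \wedge 1$, the indicator $\Delta := \mathbf{1}\{\widetilde{T} \leq C \wedge 1\}$ and the path $Z$ restricted to $[0, T]$. Server $s$ holds the records $D_s = (O_{s,1}, \ldots, O_{s,n_s})$, and all subjects are independent and identically distributed. Put $Y(t) := \mathbf{1}\{T \geq t\}$, $\Lambda_0(t) := \int_0^t \lambda_0(u) \dint u$ and
\[
    \omega(t) := Y(t)e^{\beta_0^\top Z(t)}, \qquad
    \mu(t) := \frac{\E[\omega(t) Z(t)]}{\E[\omega(t)]}, \qquad
    G := \int_0^1 \E\big[\omega(t)\{Z(t) - \mu(t)\}^{\otimes 2}\big] \dint\Lambda_0(t).
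\]

\subsection{Federated differentially private Cox regression}

We work with the same class of distributions as \citet[Assumption 3]{hung2025}.

\begin{assumption}\label{assp}
The following hold for fixed positive constants $C_Z$, $L_Z$, $C_\beta$, $C_\lambda$, $C_p < 1$ and $\rho_- \leq \rho_+$.
\begin{enumerate}[label=\textbf{\alph*}, itemsep=0pt]
    \item $\widetilde{T}$ and $C$ are independent given $Z$.
    \item $Z$ is predictable and $\sup_t \|Z(t)\|_2 \leq C_Z$ almost surely.
    \item $Z$ is almost surely $L_Z$-Lipschitz.
    \item $\|\beta_0\|_2 \leq C_\beta$.
    \item $(\rho_-/d) I_d \preceq G \preceq (\rho_+/d) I_d$.
    \item $\Prob(\widetilde{T} \wedge C \geq 1) \geq C_p$ and $\lambda_0 \leq C_\lambda$ on $[0,1]$.
\end{enumerate}
\end{assumption}

A lower bound is only possible if these constants are compatible with each other. For the lower bound we therefore take
\begin{equation}\label{eq-compatible}
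    \rho_- \leq C_Z^2(1 - e^{-m})/2, \qquad \text{where } m := C_\lambda \wedge \log(1/C_p).
\end{equation}

\begin{remark}
Condition \eqref{eq-compatible} is implicit in \citet{hung2025}. At $\beta_0 = 0$ their hard submodel has $G \preceq C_Z^2(1 - e^{-m/2})I_d/(3d)$, so it satisfies Assumption~\ref{assp} only if \eqref{eq-compatible} holds. Some such condition is unavoidable: by \eqref{eq-density} below, every distribution in the class has $\rho_- \leq \mathrm{Tr}(G) \leq C_Z^2\,\Prob(\Delta = 1) \leq C_Z^2(1 - C_p)$.
\end{remark}

\begin{theorem}\label{thm-main}
Let $\mathcal{P}$ be the class of distributions satisfying Assumption~\ref{assp}, and let $\mathcal{Q}$ be the class of mechanisms that are $(\{\epsilon_s, \delta_s\}_{s=1}^S, K)$-FDP for some $K$. With $N$ and $w_s$ as in \eqref{eq-N} and $L := \log(d + \sum_s n_s)$, it holds that
\[
    1 \wedge \frac{d^2}{N}
    \;\lesssim\; \inf_{Q \in \mathcal{Q}} \inf_{\widehat{\beta}} \sup_{P \in \mathcal{P}} \E_{P,Q}\|\widehat{\beta} - \beta_0\|_2^2
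    \;\lesssim\; 1 \wedge \Big\{\frac{d^2}{N}\max_{s \in [S]}\log(1/\delta_s)\Big\}.
\]
The lower bound holds under \eqref{eq-compatible}, provided that $\epsilon_s \lesssim 1$ and $\delta_s\log(1/\delta_s) \lesssim \epsilon_s^2/d$ for all $s$. The upper bound holds under either of the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}, itemsep=0pt]
    \item For all $s$, $\epsilon_s \lesssim 1$ and $n_s \geq C_0\log(\sum_u n_u/d^2)$, where $C_0$ is a sufficiently large constant.
    \item $dL^4\sum_s w_s/n_s \lesssim N$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm-main} contains Theorem 3 of \citet{hung2025}. The bound $\epsilon_s \lesssim 1$ is their standing convention. For the upper bound they assume the sample size conditions in both (i) and (ii), together with a third condition that we do not need. Their upper bound also carries a further factor of about $\log^2(\sum_s n_s/d^2)\max_s\log^2 n_s$. We deduce Theorem~\ref{thm-main} from Propositions~\ref{prop-upper} and~\ref{prop-lower} in Appendix~\ref{app-main}.

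\subsection{Federated differentially private gradient descent on pairs}

Take two subjects, and mark the second by primes. If the first is seen to fail while the second is still at risk, we record the difference of their covariates at that time:
\begin{equation}\label{eq-X}
    X := \begin{cases} \Pi_{2C_Z}\{Z(T) - Z'(T)\}, & \text{if } \Delta = 1 \text{ and } T \leq T', \\ 0, & \text{otherwise.} \end{cases}
\end{equation}
This is a function of the two records. The projection has no effect under Assumption~\ref{assp}, and is there to make privacy hold for arbitrary datasets. Our estimating function is
\[
    \psi(\beta, x) := x\exp(-\beta^\top x/2).
\]
With $r := C_\beta C_Z$, we have $\|\psi(\beta, X)\|_2 \leq B := 2C_Ze^{r}$ whenever $\|\beta\|_2 \leq C_\beta$. The next lemma is all that the upper bound needs to know about the Cox model.

\begin{lemma}\label{lem-pair}
Let $a_- := C_pe^{-2r}\rho_-$ and $a_+ := e^{4r}\rho_+$. Under Assumption~\ref{assp}, for every $\beta$ with $\|\beta\|_2 \leq C_\beta$ there is a symmetric matrix $H(\beta)$ such that
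\[
    \E[\psi(\beta, X)] = H(\beta)(\beta_0 - \beta)
    \qquad \text{and} \qquad
    \frac{a_-}{d}I_d \preceq H(\beta) \preceq \frac{a_+}{d}I_d.
\]
\end{lemma}

The reason is that, away from the origin, the law of $X$ is a symmetric measure tilted by $\exp(\beta_0^\top x/2)$. At $\beta = \beta_0$, the exponential factor in $\psi$ cancels this tilt.

Algorithm~\ref{alg} takes noisy steps in the direction of $\psi$, with fresh pairs in every round. Errors made in early rounds decay geometrically, so those rounds are given small batches. This is what removes the logarithmic cost of splitting the sample.

\begin{algorithm}[ht]
\caption{FDP Cox regression on pairs}\label{alg}
\textbf{Input}: Datasets $\{D_s\}_{s=1}^S$, privacy parameters $\{(\epsilon_s, \delta_s)\}_{s=1}^S$, number of rounds $K$, step size $\eta$, bounds $C_\beta$ and $C_Z$.
\begin{algorithmic}[1]
\State Set $\beta^{(0)} := 0$ and $\ell_s := 2\log(1/\delta_s) + \epsilon_s$ for $s \in [S]$.
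\For{$k \in [K]$}
    \For{$s \in [S]$}
        \State Set $b := \lceil n_s/\{8(K - k + 1)^2\}\rceil$.
        \State Split the next $2b$ records of $D_s$ into consecutive pairs and compute $X_1, \ldots, X_b$ by \eqref{eq-X}.
        \State Publish, with independent noise,
        \[
            R_s^{(k)} := \frac{1}{b}\sum_{i=1}^b \psi(\beta^{(k-1)}, X_i) + W_s^{(k)},
            \qquad W_s^{(k)} \sim \mathcal{N}\Big(0, \frac{4B^2\ell_s}{b^2\epsilon_s^2}I_d\Big).
        \]
    \EndFor
    \State Set $\beta^{(k)} := \Pi_{C_\beta}\big(\beta^{(k-1)} + \eta\sum_{s=1}^S (w_s/N)R_s^{(k)}\big)$.
\EndFor
\State \textbf{Output}: $\beta^{(K)}$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop-upper}
Suppose that $N > d^2$. Set $\kappa := a_+/a_-$, $\eta := d/a_+$ and $K := \lceil\kappa\log(N/d^2)\rceil$. If $n_s \geq 4K$ for all $s$, then Algorithm~\ref{alg} is $(\{\epsilon_s, \delta_s\}_{s=1}^S, K)$-FDP and, under Assumption~\ref{assp},
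\[
    \E\|\beta^{(K)} - \beta_0\|_2^2 \lesssim \frac{d^2}{N}\max_{s \in [S]}\ell_s.
\]
\end{proposition}

Lemma~\ref{lem-pair} and Proposition~\ref{prop-upper} are proved in Appendix~\ref{app-upper}. Neither proof uses the Lipschitz condition in Assumption~\ref{assp}\textbf{c}.

\subsection{Lower bound}

The lower bound can be stated without any restriction on the privacy budgets.

\begin{proposition}\label{prop-lower}
Under \eqref{eq-compatible}, every estimator $\widehat{\beta}$ based on a transcript-private mechanism satisfies
\[
    \sup_{P \in \mathcal{P}}\E\|\widehat{\beta} - \beta_0\|_2^2 \gtrsim 1 \wedge \frac{d^2}{N_*},
    \qquad \text{where } N_* := \sum_{s=1}^S \min\Big[n_s, \; n_s^2\Big\{\frac{(e^{\epsilon_s} - 1)^2}{d} + \delta_s\Big\}\Big].
\]
\end{proposition}

The proof is in Appendix~\ref{app-lower}. To see where the rate comes from, let $Z$ lie on a uniformly chosen coordinate axis, which makes $G$ of order $I_d/d$. Server $s$ then has about $n_s/d$ records concerning any given coefficient. In one dimension these are worth $\min\{n_s/d, (n_s\epsilon_s/d)^2\} = w_s/d$ non-private records. Each of the $d$ coefficients therefore has squared error of order at least $d/N$.

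\section{Conclusions}

We have shown that the minimax rate for Cox regression under FDP can be derived without analysing the partial likelihood. Under the conditions of Theorem~\ref{thm-main}, reusing data across rounds can improve the rate by at most the factor $\max_s\log(1/\delta_s)$. We have not determined whether this factor is necessary. Pairing also discards some information and our constants are not optimised, so the partial likelihood may well remain preferable in finite samples.

\begin{thebibliography}{99}
\small
\bibitem[Acharya et~al.(2021)]{acharya2021} Acharya, J., Sun, Z. and Zhang, H. (2021). Differentially private Assouad, Fano, and Le Cam. In \emph{Algorithmic Learning Theory}.
\bibitem[Assouad(1983)]{assouad1983} Assouad, P. (1983). Deux remarques sur l'estimation. \emph{C. R. Acad. Sci. Paris S\'er. I}, 296:1021--1024.
\bibitem[Auddy et~al.(2026)]{auddy2026} Auddy, A., Peng, X. and Paul, S. (2026). Statistical limits and efficient algorithms for differentially private federated learning. arXiv:2605.18656.
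\bibitem[Barnes et~al.(2020)]{barnes2020} Barnes, L.~P., Chen, W.-N. and \"Ozg\"ur, A. (2020). Fisher information under local differential privacy. arXiv:2005.10783.
\bibitem[Barnes et~al.(2019)]{barnes2019} Barnes, L.~P., Han, Y. and \"Ozg\"ur, A. (2019). Lower bounds for learning distributions under communication constraints via Fisher information. arXiv:1902.02890.
\bibitem[Bassily et~al.(2014)]{bassily2014} Bassily, R., Smith, A. and Thakurta, A. (2014). Private empirical risk minimization: efficient algorithms and tight error bounds. In \emph{IEEE Symposium on Foundations of Computer Science}.
\bibitem[Cai et~al.(2024)]{cai2024} Cai, T.~T., Chakraborty, A. and Vuursteen, L. (2024). Optimal federated learning for nonparametric regression with heterogeneous distributed differential privacy constraints. arXiv:2406.06755.
\bibitem[Cai et~al.(2023)]{cai2023} Cai, T.~T., Wang, Y. and Zhang, L. (2023). Score attack: a lower bound technique for optimal differentially private learning. arXiv:2303.07152.
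\bibitem[Cox(1972)]{cox1972} Cox, D.~R. (1972). Regression models and life-tables. \emph{J. R. Stat. Soc. Ser. B}, 34:187--220.
\bibitem[Duchi et~al.(2018)]{duchi2018} Duchi, J.~C., Jordan, M.~I. and Wainwright, M.~J. (2018). Minimax optimal procedures for locally private estimation. \emph{J. Amer. Statist. Assoc.}, 113:182--201.
\bibitem[Dwork et~al.(2006)]{dwork2006} Dwork, C., McSherry, F., Nissim, K. and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. In \emph{Theory of Cryptography Conference}.
\bibitem[Dwork and Roth(2014)]{dwork2014} Dwork, C. and Roth, A. (2014). The algorithmic foundations of differential privacy. \emph{Found. Trends Theor. Comput. Sci.}, 9:211--407.
\bibitem[Feldman et~al.(2020)]{feldman2020} Feldman, V., Koren, T. and Talwar, K. (2020). Private stochastic convex optimization: optimal rates in linear time. In \emph{ACM Symposium on Theory of Computing}.
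\bibitem[Friedlander and Schmidt(2012)]{friedlander2012} Friedlander, M.~P. and Schmidt, M. (2012). Hybrid deterministic-stochastic methods for data fitting. \emph{SIAM J. Sci. Comput.}, 34:A1380--A1405.
\bibitem[Friedman et~al.(2000)]{friedman2000} Friedman, J., Hastie, T. and Tibshirani, R. (2000). Additive logistic regression: a statistical view of boosting. \emph{Ann. Statist.}, 28:337--407.
\bibitem[Goldstein and Langholz(1992)]{goldstein1992} Goldstein, L. and Langholz, B. (1992). Asymptotic theory for nested case-control sampling in the Cox regression model. \emph{Ann. Statist.}, 20:1903--1928.
\bibitem[Hung and Yu(2025)]{hung2025} Hung, E.~K.~H. and Yu, Y. (2025). Optimal Cox regression under federated differential privacy: coefficients and cumulative hazards. arXiv:2508.19640.
\bibitem[Hung and Yu(2026)]{hung2026} Hung, E.~K.~H. and Yu, Y. (2026). Differentially private hypothesis testing in survival analysis. arXiv:2605.16906.
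\bibitem[Mironov(2017)]{mironov2017} Mironov, I. (2017). R\'enyi differential privacy. In \emph{IEEE Computer Security Foundations Symposium}.
\bibitem[Tarkhan and Simon(2020)]{tarkhan2020} Tarkhan, A. and Simon, N. (2020). BigSurvSGD: big survival data analysis via stochastic gradient descent. arXiv:2003.00116.
\bibitem[Zeng et~al.(2024)]{zeng2024} Zeng, L., Tang, W., Ren, Z. and Ding, Y. (2024). Mini-batch estimation for deep Cox models: statistical foundations and practical guidance. arXiv:2408.02839.
\end{thebibliography}

\appendix
\section*{Appendices}

Appendix~\ref{app-proofs} proves the results stated above. The two standard facts about privacy that it uses are stated and proved in Appendix~\ref{app-background}.

\section{Technical details on coefficient estimation}\label{app-proofs}

\subsection{Proofs of upper bounds}\label{app-upper}

\begin{proof}[Proof of Lemma~\ref{lem-pair}]
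\textbf{The identity.} Given $Z$, the time $\widetilde{T}$ is independent of $C$ and has density $\lambda(t \mid Z)\Prob(\widetilde{T} \geq t \mid Z)$ on $[0,1]$. Hence, for bounded measurable $f$,
\begin{equation}\label{eq-density}
    \E[\Delta f(T, Z)] = \int_0^1 \E\big[Y(t)e^{\beta_0^\top Z(t)}f(t, Z)\big] \dint\Lambda_0(t).
\end{equation}
From now on we omit the argument $t$ under the integral sign. Define a finite measure $\nu$ on $\{x : \|x\|_2 \leq 2C_Z\}$ by
\[
    \nu(A) := \int_0^1 \E\big[YY'e^{\beta_0^\top(Z + Z')/2}\,\mathbf{1}\{Z - Z' \in A\}\big] \dint\Lambda_0.
\]
Exchanging the two subjects shows that $\nu$ is invariant under $x \mapsto -x$.

Condition on the second subject and apply \eqref{eq-density} with $f(t, Z) = Y'(t)\psi(\beta, Z(t) - Z'(t))$. Write $Z = (Z + Z')/2 + (Z - Z')/2$ in the exponent and put $u(x) := (\beta_0 - \beta)^\top x/2$. This gives
\[
    \E[\psi(\beta, X)] = \int xe^{u(x)} \dint\nu(x) = \int x\sinh\{u(x)\} \dint\nu(x) = H(\beta)(\beta_0 - \beta),
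\]
where the second equality uses the symmetry of $\nu$ and, reading $\sinh(0)/0$ as $1$,
\[
    H(\beta) := \frac{1}{2}\int x^{\otimes 2}\,\frac{\sinh\{u(x)\}}{u(x)} \dint\nu(x).
\]

\medskip
\noindent\textbf{The eigenvalues.} As $|u(x)| \leq 2r$, we have $1 \leq \sinh(u)/u \leq e^{2r}$, so $H(\beta_0) \preceq H(\beta) \preceq e^{2r}H(\beta_0)$. By the definition of $\nu$,
\[
    H(\beta_0) = \frac{1}{2}\int_0^1 \E\big[e^{-\beta_0^\top(Z + Z')/2}\,\omega\omega'(Z - Z')^{\otimes 2}\big] \dint\Lambda_0,
\]
and the exponential factor lies in $[e^{-r}, e^r]$. Since the subjects are independent and $\E[\omega(Z - \mu)] = 0$,
\[
    \tfrac{1}{2}\,\E\big[\omega\omega'(Z - Z')^{\otimes 2}\big] = \E[\omega]\;\E\big[\omega(Z - \mu)^{\otimes 2}\big].
\]
Finally, $C_pe^{-r} \leq \E[\omega] \leq e^r$. Thus $C_pe^{-2r}G \preceq H(\beta_0) \preceq e^{2r}G$, and Assumption~\ref{assp}\textbf{e} completes the proof.
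\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-upper}]
\textbf{Privacy guarantees.} Server $s$ has enough records, because
\[
    \sum_{q=1}^K 2\Big\lceil\frac{n_s}{8q^2}\Big\rceil \leq \frac{\pi^2}{24}n_s + 2K \leq n_s.
\]
Any records left over are added to the last batch and ignored. Each record belongs to at most one pair, so changing it moves the average in $R_s^{(k)}$ by at most $2B/b$. As $\beta^{(k-1)}$ is a function of the earlier messages, Lemma~\ref{lem-gaussian} shows that the algorithm is FDP.

\medskip
\noindent\textbf{Estimation error.} Let $\ell := \max_s\ell_s \geq 1$. Fix a round $k$, put $q := K - k + 1$ and condition on the earlier rounds. The messages $R_s^{(k)}$, $s \in [S]$, are then independent, with common mean $H(\beta^{(k-1)})(\beta_0 - \beta^{(k-1)})$ by Lemma~\ref{lem-pair}. Since $b \geq n_s/(8q^2)$, the trace of the covariance matrix of $R_s^{(k)}$ is at most
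\[
    \frac{B^2}{b} + \frac{4dB^2\ell_s}{b^2\epsilon_s^2} \leq \frac{264B^2\ell q^4}{w_s}.
\]
For the weighted average $\sum_s(w_s/N)R_s^{(k)}$, the trace is therefore at most $264B^2\ell q^4/N$.

The eigenvalues of $I_d - \eta H(\beta^{(k-1)})$ lie in $[0, \gamma]$, where $\gamma := 1 - 1/\kappa$. The projection $\Pi_{C_\beta}$ does not increase the distance to $\beta_0$. Splitting the error before projection into its conditional mean and variance, we obtain
\[
    \E\|\beta^{(k)} - \beta_0\|_2^2 \leq \gamma^2\,\E\|\beta^{(k-1)} - \beta_0\|_2^2 + \frac{264B^2}{a_+^2}\,\frac{d^2\ell}{N}\,(K - k + 1)^4.
\]
Iterating gives
\[
    \E\|\beta^{(K)} - \beta_0\|_2^2 \leq \gamma^{2K}C_\beta^2 + \frac{264B^2}{a_+^2}\,\frac{d^2\ell}{N}\sum_{q=1}^\infty q^4\gamma^{2(q-1)}.
\]
The series is a finite constant, and $\gamma^{2K} \leq e^{-K/\kappa} \leq d^2/N$.
\end{proof}

\subsection{Proofs of lower bounds}\label{app-lower}

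\begin{proof}[Proof of Proposition~\ref{prop-lower}]
\textbf{The submodel.} Let $z$ be the positive solution of $z^2(1 - e^{-m})/2 = \rho_-$, so that $z \leq C_Z$ by \eqref{eq-compatible}. For $\theta \in [-1/4, 1/4]^d$, define $P_\theta$ as follows. Draw $(J, \sigma) \in [d] \times \{-1, 1\}$ with probability $(1 - \sigma\theta_J)/(2d)$, and set $Z(t) \equiv \sigma ze_J$, where $e_J$ is the $J$th coordinate vector. Given $Z$, let $\widetilde{T}$ and $C$ be independent exponential variables with respective rates
\[
    \frac{m}{2(1 - \sigma\theta_J)} \qquad \text{and} \qquad m - \frac{m}{2(1 - \sigma\theta_J)}.
\]
The rates sum to $m$, so $\Prob(\widetilde{T} \wedge C \geq t \mid Z) = e^{-mt}$, which is at least $C_p$ for $t \leq 1$. Put
\[
    h := \min\Big\{\frac{1}{4}, \; \frac{zC_\beta}{2\sqrt{d}}, \; \frac{1}{32}\sqrt{\frac{d}{N_*}}\Big\}.
\]

We check that $P_\theta \in \mathcal{P}$ at every vertex $\theta \in \{-h, h\}^d$. As $1/(1 - y) = (1 - y^2)^{-1/2}\exp(\artanh y)$, the hazard of $\widetilde{T}$ has the Cox form with
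\[
    \lambda_0 \equiv \frac{m}{2\sqrt{1 - h^2}} \leq C_\lambda, \qquad \beta_{0,j} = \frac{\artanh\theta_j}{z}, \qquad \|\beta_0\|_2 \leq \frac{2h\sqrt{d}}{z} \leq C_\beta.
\]
The probability of $(J, \sigma)$ multiplied by this hazard is $m/(4d)$. Hence, for every $f$,
\[
    \lambda_0\,\E[\omega(t)f(Z)] = \frac{me^{-mt}}{4d}\sum_{j=1}^d\{f(ze_j) + f(-ze_j)\}.
\]
It follows that $\mu(t) = 0$ and $G = z^2(1 - e^{-m})I_d/(2d) = (\rho_-/d)I_d$, as required.

\medskip
\noindent\textbf{Information about one coordinate.} For any $\theta \in [-1/4, 1/4]^d$, the density of a record under $P_\theta$, relative to $P_0$, is $1 - \alpha\sigma\theta_J$. Here $\alpha = 0$ for an observed failure, $\alpha = 2$ for a subject censored before time $1$, and $\alpha = 1$ for a subject who reaches time $1$. Fix $\theta$ and $j \in [d]$, and take expectations under $P_\theta$. The score for $\theta_j$ is
\[
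    \varphi := -\frac{\alpha\sigma\mathbf{1}\{J = j\}}{1 - \alpha\sigma\theta_j},
    \qquad \text{with} \quad \E[\varphi] = 0, \quad |\varphi| \leq 4\cdot\mathbf{1}\{J = j\}, \quad \Prob(J = j) = 1/d.
\]
For each server $s$, define
\[
    U_s := \sum_{i=1}^{n_s}\varphi(O_{s,i}), \qquad g_s(R) := \E[U_s \mid R], \qquad I_s := \E[g_s(R)^2],
\]
choosing a version of $g_s$ with $|g_s| \leq 4n_s$ everywhere. By Jensen's inequality, $I_s \leq \E[U_s^2] \leq 16n_s/d$.

Privacy gives a second bound. Averaging the privacy inequality over the other records, and over the replacement for $O_{s,i}$, shows that for $0 \leq f \leq 4n_s$,
\[
    \E[f(R) \mid O_{s,i}] \leq e^{\epsilon_s}\E[f(R)] + 4n_s\delta_s
    \quad \text{and} \quad
    \E[f(R)] \leq e^{\epsilon_s}\E[f(R) \mid O_{s,i}] + 4n_s\delta_s.
\]
Thus $|\E[f(R) \mid O_{s,i}] - \E[f(R)]| \leq (e^{\epsilon_s} - 1)\E[f(R)] + 4n_s\delta_s$. Apply this to the positive and negative parts of $g_s$. Using $I_s = \E[U_sg_s(R)]$, $\E[\varphi] = 0$, $\E|\varphi| \leq 4/d$ and $\E|g_s(R)| \leq \sqrt{I_s}$, we find that
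\begin{equation}\label{eq-selfbound}
    I_s = \sum_{i=1}^{n_s}\E\Big[\varphi(O_{s,i})\big\{\E[g_s(R) \mid O_{s,i}] - \E[g_s(R)]\big\}\Big]
    \leq \frac{4n_s}{d}\Big\{(e^{\epsilon_s} - 1)\sqrt{I_s} + 8n_s\delta_s\Big\}.
\end{equation}
Since $x \leq a\sqrt{x} + b$ implies $x \leq a^2 + 2b$, this yields $I_s \leq 16n_s^2(e^{\epsilon_s} - 1)^2/d^2 + 64n_s^2\delta_s/d$. Taking the smaller of the two bounds for each server gives $\sum_sI_s \leq 64N_*/d$.

By Lemma~\ref{lem-transcript}(b), the datasets are independent given $R$, so $\E[g_s(R)g_u(R)] = \E[U_sU_u] = 0$ for $s \neq u$. For any measurable $A$, the probability $\Prob_\theta(R \in A)$ is a polynomial in $\theta$, with partial derivative $\E[\mathbf{1}\{R \in A\}\sum_sU_s]$ in $\theta_j$. Conditioning on $R$ and applying the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-derivative}
    \Big|\frac{\partial}{\partial\theta_j}\Prob_\theta(R \in A)\Big|
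    = \Big|\E\Big[\mathbf{1}\{R \in A\}\sum_{s=1}^Sg_s(R)\Big]\Big|
    \leq \Big(\sum_{s=1}^SI_s\Big)^{1/2} \leq 8\sqrt{N_*/d}.
\end{equation}

\medskip
\noindent\textbf{Summing over coordinates.} By \eqref{eq-derivative}, moving $\theta_j$ from $-h$ to $h$ changes $\Prob_\theta(\widehat{\beta}_j > 0)$ by at most $16h\sqrt{N_*/d} \leq 1/2$. So, if $\theta$ is uniform on $\{-h, h\}^d$, the indicators $\mathbf{1}\{\widehat{\beta}_j > 0\}$ and $\mathbf{1}\{\theta_j > 0\}$ disagree with probability at least $1/4$. When they disagree, $|\widehat{\beta}_j - \beta_{0,j}| \geq |\beta_{0,j}| \geq h/z$. Therefore
\[
    \sup_{P \in \mathcal{P}}\E\|\widehat{\beta} - \beta_0\|_2^2 \geq \frac{dh^2}{4z^2} \gtrsim 1 \wedge \frac{d^2}{N_*}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{app-main}

\begin{proof}
\textbf{Lower bound.} The hypotheses give $e^{\epsilon_s} - 1 \lesssim \epsilon_s$ and $\delta_s \leq \delta_s\log(1/\delta_s) \lesssim \epsilon_s^2/d$, so $N_* \lesssim N$. Now apply Proposition~\ref{prop-lower} and Lemma~\ref{lem-transcript}(a).

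\medskip
\noindent\textbf{Upper bound.} The estimator $\widehat{\beta} = 0$ has risk at most $C_\beta^2$. This gives the minimum with one, and lets us assume that $N/d^2$, and hence $L$, exceeds any given constant.

Under (i) with $C_0 \geq 8\kappa$, we have $4K \leq 8\kappa\log(\sum_un_u/d^2) \leq n_s$ and $\ell_s \lesssim \log(1/\delta_s)$. Proposition~\ref{prop-upper} then gives the claim.

Under (ii), let $C_1$ be the implied constant and put $\tau := dL^4/(2C_1)$. The servers with $n_s < \tau$ have total weight at most $\tau\sum_sw_s/n_s \leq N/2$, and we let them send constant messages. As $L$ is large, each remaining server has $n_s \geq \tau \geq \max\{d, 4(\kappa L + 1)\}$. The first of these bounds means that replacing $\epsilon_s$ by $\epsilon_s \wedge 1$ leaves $w_s$ unchanged, and the second gives $n_s \geq 4K$. Applying Proposition~\ref{prop-upper} to the remaining servers, with budgets $(\epsilon_s \wedge 1, \delta_s)$, completes the proof.
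\end{proof}

\section{Additional background}\label{app-background}

\begin{lemma}[Gaussian mechanism; e.g.~\citealp{mironov2017}]\label{lem-gaussian}
Let $\epsilon > 0$ and $0 < \delta < 1$. Suppose that changing one record of $D$ changes $f(D) \in \mathbb{R}^d$ by at most $c$ in Euclidean norm. Then $f(D) + \mathcal{N}(0, c^2\{2\log(1/\delta) + \epsilon\}\epsilon^{-2}I_d)$ is $(\epsilon, \delta)$-CDP.
\end{lemma}

\begin{proof}
Consider the output laws for two neighbouring datasets, which we may assume to be distinct. Under the first law, their log-likelihood ratio is $\mathcal{N}(v, 2v)$ for some $0 < v \leq \epsilon^2/\{4\log(1/\delta) + 2\epsilon\} \leq \epsilon/2$. It exceeds $\epsilon$ with probability at most $\exp\{-(\epsilon - v)^2/(4v)\} \leq \exp\{\epsilon/2 - \epsilon^2/(4v)\} \leq \delta$. Outside this event the likelihood ratio is at most $e^\epsilon$.
\end{proof}

\begin{lemma}[Transcripts]\label{lem-transcript}
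\textup{(a)} Every FDP mechanism is transcript-private. \textup{(b)} In the setting of Definition~\ref{def-transcript}, if $D_1, \ldots, D_S$ are independent, then they are also independent given $R$.
\end{lemma}

\begin{proof}
(a) List the messages by round and then by server, and change one record of $D_s^{(k)}$. The messages before $R_s^{(k)}$ keep the same law, and $R_s^{(k)}$ is $(\epsilon_s, \delta_s)$-CDP given them. The list up to and including $R_s^{(k)}$ is therefore $(\epsilon_s, \delta_s)$-CDP. The later messages are generated from this list without using the changed record, which preserves the privacy inequality.

(b) We use induction on the number of messages. Suppose that the datasets are independent given the history $M$, and that server $s$ sends the next message $R'$. Given $M$, the pair $(D_s, R')$ and the datasets $D_u$, $u \neq s$, are mutually independent. Conditioning further on $R'$ affects only the law of $D_s$, so the datasets are independent given $(M, R')$.
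\end{proof}

\end{document}
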